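\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\title[One-cookie random walk with heavy-tailed steps]{One-cookie random walk with heavy-tailed steps: the thresholds for transience and positive speed}
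\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study a random walk on $\Z$ that takes a bounded step of mean $\delta\ge0$ on its first visit to a vertex, and a centred step with tail index $\alpha\in(1,2)$ on later visits. We locate both of its phase transitions. Let $\varrho$ be the probability that the associated stable variable is negative, and put $\delta_c=\alpha\varrho/(\alpha-1)$. The walk is recurrent for $\delta<\delta_c$ and transient for $\delta>\delta_c$. Its speed is zero for $\delta<\delta_c+1$ and positive for $\delta>\delta_c+1$. In particular, the classical thresholds $1$ and $2$ are not universal.
\end{abstract}
\maketitle

\section{Introduction}
A cookie (or excited) random walk receives a push on its first few visits to each vertex and moves without bias on later visits. The model goes back to Benjamini and Wilson \cite{BW} and Zerner \cite{Z}. For nearest-neighbour walks on $\Z$ its behaviour is governed by the total drift $\delta\ge0$ stored at a vertex. The walk is transient exactly when $\delta>1$ \cite{Z,KZ08}, and it has positive speed exactly when $\delta>2$ \cite{BS,KZ08}. Limit laws are known as well \cite{KM,DK}; see the survey \cite{KZ13}. Most of this theory rests on a branching process hidden in the edge local times, a structure that is lost when the walk can jump in both directions.

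Davis and Peterson \cite{DP} introduced cookie walks with long jumps. They proved that the threshold for transience is still $1$, and conjectured that the threshold for positive speed is still $2$. Collevecchio, Hamza and Nguyen \cite{CHN} gave a sufficient condition for positive speed when there is one cookie per vertex and the walk is skip-free to the left. Nguyen \cite{N} proved the conjecture for walks with bounded jumps that are skip-free to the right. In all these works the unexcited steps are bounded. Davis and Peterson describe this as a technical condition and leave open whether it can be removed.

In this paper the unexcited steps have tails of index $\alpha\in(1,2)$. This is the natural long-range regime. After $t$ such steps the displacement and the number of visited vertices are both of order $t^{1/\alpha}$, so the cookies and the fluctuations compete on equal terms. Unlike in the classical case, however, the range has holes on all scales, and each hole keeps its cookies. We show that both thresholds move, and we compute them. For symmetric steps they are
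$$\frac{\alpha}{2(\alpha-1)}\qquad\text{and}\qquad 1+\frac{\alpha}{2(\alpha-1)}.$$
To our knowledge these are the first sharp thresholds for a cookie walk whose unexcited steps have infinite variance.

The main tool is a Lyapunov function of the position and of the whole set of remaining cookies. We encode this set in an analytic function on the upper half-plane, through the exponential representation of \cite{AD}, also known as the Markov--Krein transform \cite{Kerov}. A contour integral then shows that the Lyapunov function is almost harmonic, whatever the shape of the holes. This leads to transience and positive speed. For the converse statements we must also rule out that the walk is carried across long intervals by its cookies alone. We do so by induction on the density of the cookies.

\section{Main results}
Fix two probability measures $\mu$ and $q$ on $\Z$.
\begin{assumption}\label{as:mu}
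The measure $\mu$ has mean zero and its support generates $\Z$. There are $\alpha\in(1,2)$ and $c_+,c_-,\eps>0$ such that, as $x\to\infty$,
$$\mu([x,\infty))=c_+x^{-\alpha}+O(x^{-\alpha-\eps}),\qquad \mu((-\infty,-x])=c_-x^{-\alpha}+O(x^{-\alpha-\eps}).$$
\end{assumption}
\begin{assumption}\label{as:q}
The measure $q$ is supported in $[-L,L]$ for some $L\in\N$, it charges $(-\infty,-1]$, and its mean $\delta$ is non-negative.
\end{assumption}
Place one cookie at each vertex of a set $U\subset\Z$, and define the walk $Y$ as follows. Let $U_t=U\setminus\{Y_0,\dots,Y_{t-1}\}$ and $\F_t=\sigma(Y_0,\dots,Y_t)$. Given $\F_t$, the step $Y_{t+1}-Y_t$ has law $q$ if $Y_t\in U_t$, and law $\mu$ otherwise. We call the step \emph{excited} in the first case and \emph{plain} in the second. The pair $(Y_t,U_t)$ is a Markov chain, and we write $\P_x^U$ for its law when $Y_0=x$. The \emph{one-cookie random walk} is the case $x=0$, $U=\Z$.

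Put $\kappa=\alpha-1$, and let $a,b\in(\kappa,1)$ be the unique numbers with
\begin{equation}\label{eq:ab}
a+b=\alpha,\qquad c_+\sin(\pi b)=c_-\sin(\pi a).
\end{equation}
Equivalently, $b=\alpha\varrho$, where $\varrho$ is the limit of the probability that a sum of $n$ independent $\mu$-steps is negative. Define
$$\delta_c=\frac{b}{\kappa}=\frac{\alpha\varrho}{\alpha-1}.$$

\begin{thm}\label{th:main}
Let $Y$ be a one-cookie random walk satisfying Assumptions \ref{as:mu} and \ref{as:q}.
\begin{itemize}
\item[i.] If $\delta<\delta_c$, then a.s. $Y$ visits every vertex infinitely often. If $\delta>\delta_c$, then a.s. $Y_t\to\infty$.
\item[ii.] The speed $v=\lim_{t\to\infty}Y_t/t$ exists a.s. and is deterministic. If $\delta<\delta_c+1$, then $v=0$. If $\delta>\delta_c+1$, then $v>0$.
\end{itemize}
\end{thm}

\begin{Ex}
Let $\mu(k)$ be proportional to $|k|^{-1-\alpha}$ for $k\ne0$. Then $\delta_c=\alpha/(2\alpha-2)$, and for $\alpha=3/2$ the thresholds are $3/2$ and $5/2$. The cookie $q(15)=0.99$, $q(-1)=0.01$ gives positive speed when the plain steps are those of a simple random walk \cite[Example 2.2]{CHN}. With the present $\mu$ and $\alpha\le30/29$, it gives a recurrent walk.
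\end{Ex}

\begin{rmk}\
\begin{itemize}
\item[i.] We always have $1<\delta_c<1/(\alpha-1)$. Thus the criterion of \cite{DP} fails for every $\mu$ satisfying Assumption \ref{as:mu}. As $\alpha\uparrow2$ the thresholds tend to $1$ and $2$.
\item[ii.] The requirement that $q$ charges $(-\infty,-1]$ cannot simply be dropped. If $q(1)=1$, then $Y_t=t$ although $\delta=1<\delta_c$.
\item[iii.] We do not decide recurrence at $\delta=\delta_c$, nor positivity of the speed at $\delta=\delta_c+1$.
\end{itemize}
\end{rmk}

Constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $\mu$, $q$ and on parameters declared fixed. They never depend on $U$ or on the starting point. We write $Pf(x)=\sum_z\mu(z)f(x+z)$ and $Qf(x)=\sum_zq(z)f(x+z)$. We decrease $\eps$ so that $\eps<\min(\kappa,1-\kappa)$ and the two lemmas of the Appendix hold with this exponent.

\section{Exit times and martingales attached to a vertex}
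Let $J_t$ be the number of excited steps before time $t$. As in \cite{Z,DP}, we use the martingale
$$S_t=Y_t-Y_0-\delta J_t.$$
Let $T_x=\inf\{t\ge0:Y_t=x\}$. For $N\ge1$, let $\tau_N$ be the exit time from $[-N,0]$, and let $\Lambda_N=\{Y_{\tau_N}<-N\}$. Let $\vartheta_N$ be the number of plain steps before $\tau_N$, so that $\tau_N\le\vartheta_N+N+1$.

\begin{lem}\label{lem:basic}
There is $\beta\in(0,1)$ such that the following hold under $\P_x^U$, for all $x\in[-N,0]$.
\begin{itemize}
\item[i.] For every adapted $\{0,1\}$-valued process $\chi$ and every $r>0$,
$$\P\Big(\sup_t\Big|\sum_{s<t}\chi_s(S_{s+1}-S_s)\Big|\ge r\Big)\le Cr^{-\alpha}\,\E\sum_s\chi_s.$$
\item[ii.] $\E\vartheta_N\le C(1+|x|)^{\alpha-\beta}N^\beta$. Hence $\tau_N/N^\alpha$ has uniformly exponential tails.
\item[iii.] For $r\ge2N+L$, both $\P(Y_{\tau_N}<-r)$ and $\P(Y_{\tau_N}>r)$ are $\asymp r^{-\alpha}\E\vartheta_N$. Hence $\E|Y_{\tau_N}|\le CN$, and $\E[|Y_{\tau_N}|^s;\Lambda_N]\le C_sN^s\P(\Lambda_N)$ for $0<s<\alpha$.
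\item[iv.] If $x\ge-N/2$, then $\P(\Lambda_N)\le CN^{-\alpha}(1+\E\vartheta_N)$.
\end{itemize}
\end{lem}
\begin{proof}
i. Truncate the increments at $r$. Conditionally on the past, an increment exceeds $r$ in size with probability $O(r^{-\alpha})$. The truncated increment has mean $O(r^{1-\alpha})$ and variance $O(r^{2-\alpha})$. Now apply the inequalities of Markov and Doob.

ii. With the notation of Lemma \ref{lem:gen}, $\mathcal L(u_-^s)(-1)=-c_-<0$ for $s=\kappa$. By continuity it is negative for some $s\in(\kappa,1)$. Put $\beta=\alpha-s$ and $g(u)=(K-u)_+^s$, with $K>L$ large. For $u\le0$, Lemma \ref{lem:gen} gives $Pg(u)-g(u)\le-c(K-u)^{-\beta}$, and concavity gives $Qg(u)\le g(u)$. Optional stopping yields $c(K+N)^{-\beta}\E\vartheta_N\le g(x)$. The tail bound follows from the Markov property.

iii. Only a plain step can lead from $[-N,0]$ to below $-r$. Each plain step does so with probability $\asymp r^{-\alpha}$, and this ends the stay in $[-N,0]$. The right side is treated in the same way. The moment bounds follow by integrating over $r$.

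iv. On $\Lambda_N$, either the plain steps or the centred excited steps sum to at most $-N/4$. Use (i) in the first case. In the second there are at most $N+1$ bounded terms, and Azuma's inequality applies.
\end{proof}

For $x\in\Z$ and $r\ge1$ define
$$Z_t^{x,r}=\exp\Big(\kappa\delta\sum_{z\in U\setminus U_t,\ |z-x|>r}\frac1{x-z}\Big),\qquad W_t^{x,r}=(r+|Y_t-x|)^\kappa Z_t^{x,r}.$$

\begin{lem}\label{lem:point}
The following hold uniformly in $x,y\in\Z$ and $r\ge1$.
\begin{itemize}
\item[i.] There is a positive martingale $M^{x,r}$ with $M_t^{x,r}\le CW_t^{x,r}$ for all $t$, and $M_t^{x,r}\ge cW_t^{x,r}$ for $t\le T_x$. Moreover, the following is a supermartingale:
$$(M_t^{x,r})^{1/2}\exp\Big(c\sum_{s<t,\ s\ \mathrm{plain}}(r+|Y_s-x|)^{-\alpha}\Big).$$
\item[ii.] For fixed $p\in(0,1]$,
$$\E\sum_{t<T_x,\ t\ \mathrm{plain}}(Z_t^{x,r})^p\one_{\{Y_t=y\}}\le C(r+|y-x|)^{\kappa(1-p)}(W_0^{x,r})^p.$$
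\end{itemize}
\end{lem}
\begin{proof}
Take $x=0$. Let $h$ be the potential kernel of Lemma \ref{lem:pot}. That lemma gives $|h(u)-h(u')|\le C|u-u'|^\kappa$ and $h(u)\ge c|u|^\kappa-C$. So we can fix a small $\eta>0$ and a large $K$ such that
$$f(u):=(1+\eta)h(u)+\eta\big(h(-y)-h(u-y)\big)+Kr^\kappa\asymp(r+|u|)^\kappa.$$
Note that $Pf-f=(1+\eta)\one_{\{0\}}-\eta\one_{\{y\}}$. We claim that
\begin{equation}\label{eq:logsum}
\sum_{z\in\Z}\Big|\log\frac{Qf(z)}{f(z)}-\frac{\kappa\delta}z\one_{\{|z|>r\}}\Big|\le C.
\end{equation}
The logarithm is always bounded in absolute value by
$$C\big((1+|z|)^{\kappa-1}+(1+|z-y|)^{\kappa-1}\big)(r+|z|)^{-\kappa}.$$
This takes care of the ranges $|z|\le r$ and $|y|/2\le|z|\le2|y|$. For all other $z$, Lemma \ref{lem:pot} and the identity $h_0'(z)=\kappa h_0(z)/z$ give
$$\log\frac{Qf(z)}{f(z)}=\frac{\kappa\delta}z+\frac1{|z|}\,O\Big(|z|^{-\eps}+\Big(\frac r{|z|}\Big)^\kappa+\Big(\frac{|z|\wedge|y|}{|z|\vee|y|}\Big)^\eps\Big).$$
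These errors have a bounded sum, which proves \eqref{eq:logsum}.

Let $M_t$ be $f(Y_t)$, multiplied by $f(Y_s)/Qf(Y_s)$ for each excited step $s<t$, and by $f(0)/Pf(0)\le1$ for each plain step from $0$ before time $t$. By \eqref{eq:logsum}, $M$ compares with $W^{0,r}$ as stated in (i).

For (i), take $y=0$. Then $M$ is a martingale. At a plain step from $u$, the ratio $X=M_{t+1}/M_t$ has conditional mean $1$, and it exceeds $4$ with probability at least $c(r+|u|)^{-\alpha}$. The last assertion follows from $\E\sqrt X=1-\frac12\E(\sqrt X-1)^2$.

For (ii), we may assume $y\ne0$. By Jensen's inequality $M^p$ is a supermartingale, and a plain step from $y$ lowers its conditional mean by at least $p\eta M_t^p/f(y)$. Before $T_0$ this amount is $\asymp(Z_t^{0,r})^pf(y)^{p-1}$. The expected total decrease is at most $M_0^p$.
\end{proof}

\section{A Lyapunov function built from the cookie environment}
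Fix a constant $A$. A \emph{spreading} of $U$ consists of a $\frac12$-Lipschitz function $\rho:\R\to[1,\infty)$ and of functions $\varphi_z\ge0$, $z\in U$, with the following properties:
\begin{itemize}
\item $\varphi_z$ is supported in $[z-\rho(z),z+\rho(z)]$ and is Lipschitz with constant $A\rho(z)^{-2}$;
\item $\sum_{z\in U}\varphi_z$ is at most $b$, vanishes near $-\infty$, and equals $b$ near $+\infty$.
\end{itemize}
We call $\lambda_z=\int\varphi_z\le A$ the \emph{mass} of the cookie at $z$. Put $\varphi^t=\sum_{z\in U_t}\varphi_z$ and
$$m_t(w)=\exp\int_\R\Big(\frac{\varphi^t(u)}{u-w}-\frac{b\one_{\{u>1\}}}u\Big)du=(-w)^{-b}\exp\int_\R\frac{\varphi^t(u)-b\one_{\{u>0\}}}{u-w}\,du$$
for $\Im w>0$. Since $\varphi^t$ is Lipschitz, $m_t$ extends continuously to the real line, where $\arg m_t=\pi\varphi^t$. Moreover $0\le\arg m_t\le\pi b$ everywhere, and $m_t(w)=O(|w|^{-b})$ at infinity. Our Lyapunov function is
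\begin{equation}\label{eq:B}
B_t=\int_{Y_t}^\infty(y-Y_t)^\kappa\sigma_t(y)\,dy,\qquad\sigma_t(y)=|m_t(y)|\sin\big(\pi(b-\varphi^t(y))\big)\ge0.
\end{equation}
Eating the cookie at $x$ multiplies $\sigma_t(y)$ by about $1+\lambda_x/(y-x)$. The excited step multiplies $(y-x)^\kappa$ by about $1-\kappa\delta/(y-x)$ on average. The two effects cancel when $\lambda_x=\kappa\delta$, and a full environment can carry these masses exactly when $\kappa\delta\le b$. This is where $\delta_c$ comes from.

\begin{lem}\label{lem:m}
Let $m=m_t$, $x\in\R$ and $0<s\le r$, and fix $p$ with $|p|<1/b$. Then
\begin{gather}
\Big(\frac sr\Big)^b\le\frac{|m(x+is)|}{|m(x+ir)|}\le\Big(\frac rs\Big)^b,\qquad|m(y+ir)|\asymp|m(x+ir)|\ \text{ if }|y-x|\le r,\label{eq:m1}\\
\int_{x-r}^{x+r}|m(y)|^p\,dy\le Cr|m(x+ir)|^p,\label{eq:m2}\\
|m(y)|\asymp|m(x+i\rho(x))|\quad\text{if }|y-x|\le\rho(x)+L.\label{eq:m3}
\end{gather}
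\end{lem}
\begin{proof}
Differentiating under the integral and using $0\le\varphi^t\le b$, we get $|\partial_s\log|m(x+is)||\le b/s$ and $|\partial_x\log|m(x+is)||\le\pi b/s$. This gives \eqref{eq:m1}.

For \eqref{eq:m2} we use a classical argument on conjugate functions \cite{Zy}. The function $\Re(e^{-i\pi b/2}m)^p$ is positive, harmonic and comparable to $|m|^p$. It therefore dominates the Poisson integral of its boundary values.

If $\varphi_z(u)>0$, then $\rho(z)\asymp\rho(u)$ and $|z-u|\le2\rho(u)$. So $\varphi^t$ is Lipschitz with constant $C/\rho(y)$ within distance $\rho(y)$ of $y$. Now $\log|m(y)/m(y+i\rho(y))|$ is the principal value integral of $\varphi^t(y+u)$ against an odd kernel bounded by $\min(|u|^{-1},\rho(y)^2|u|^{-3})$. It is therefore bounded. Since $\rho(y)\asymp\rho(x)$ in \eqref{eq:m3}, we conclude by \eqref{eq:m1}.
\end{proof}

\begin{lem}\label{lem:step}
Let $x=Y_t$, and let $\mathsf d_t=\E[B_{t+1}-B_t\mid\F_t]$.
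\begin{itemize}
\item[i.] If the step is plain, then
$$|\mathsf d_t|\le C\int_\R\frac{\varphi^t(u)\,|m_t(u)|}{(1+|u-x|)^{1+\eps}}\,du.$$
\item[ii.] Suppose the step is excited and $\sigma_t$, $\sigma_{t+1}$ vanish on $[x+r,\infty)$, where $r\ge\rho(x)$. With $r_k=2^k\rho(x)$,
$$\mathsf d_t=(\lambda_x-\kappa\delta)\int_{x+\rho(x)}^\infty(y-x)^{\kappa-1}\sigma_t(y)\,dy+O\Big(\sum_{k\ge0:\ r_k\le r}2^{-k}r_k^\kappa|m_t(x+ir_k)|\Big).$$
\end{itemize}
\end{lem}
\begin{proof}
i. Let $\xi$ have law $\mu$ and put $k_\pm(s)=\E(s-\xi)_\pm^\kappa-s_\pm^\kappa$. By Lemma \ref{lem:gen}, $k_\pm(s)=O(1/(1+|s|))$. Since $\sigma_t=-\Im(e^{-i\pi b}m_t)$,
$$\mathsf d_t=\Im\int_\R-e^{-i\pi b}k_+(s)\,m_t(x+s)\,ds.$$
The function $k(w)=\E(w-\xi)^\kappa-w^\kappa$ is bounded and analytic in the upper half-plane, with continuous boundary values $k_++e^{i\pi\kappa}k_-$. By the Phragm\'en--Lindel\"of principle, $(w+i)k(w)$ is bounded. Cauchy's theorem then gives $\int k(s)m_t(x+s)\,ds=0$, so we may add any multiple of $k$ to the kernel. As $b-\kappa=1-a$,
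$$-e^{-i\pi b}k_+(s)+\frac{\sin\pi b}{\sin\pi\kappa}e^{-i\pi\kappa}k(s)=\frac{\sin(\pi a)k_+(s)+\sin(\pi b)k_-(s)}{\sin\pi\kappa}=\frac{(Ph_0-h_0)(-s)}{\sin\pi\kappa},$$
with $h_0$ as in Lemma \ref{lem:gen}. The new kernel is real, and it is $O((1+|s|)^{-1-\eps})$ by that lemma. Finally, $0\le\Im m_t\le\pi\varphi^t|m_t|$ on $\R$.

ii. Write $\rho=\rho(x)$ and $g(s)=\sum_zq(z)(s-z)_+^\kappa-s_+^\kappa$. Then
$$\mathsf d_t=\int\Big(g(s)\sigma_{t+1}(x+s)+s_+^\kappa(\sigma_{t+1}-\sigma_t)(x+s)\Big)ds.$$
The function $g$ vanishes for $s<-L$ and is $O(|s|^{\kappa-1})$. For $s\ge1$ it equals $-\kappa\delta s^{\kappa-1}+O(s^{\kappa-2})$. Also $m_{t+1}=m_te^G$ with $G(w)=\int\varphi_x(u)(w-u)^{-1}du$, and the Lipschitz bound on $\varphi_x$ gives $|G|\le C/\rho$. By \eqref{eq:m3}, the range $s\le\rho$ contributes $O(\rho^\kappa|m_t(x+i\rho)|)$.

For $s>\rho$, the number $G(x+s)=\lambda_x/s+O(\rho/s^2)$ is real. So the integrand equals
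$$\big((\lambda_x-\kappa\delta)s^{\kappa-1}+O(\rho s^{\kappa-2})\big)\sigma_t(x+s).$$
Apply \eqref{eq:m1} and \eqref{eq:m2} on each range $r_k<s\le r_{k+1}$.
\end{proof}

We now add up these errors until time $\tau_N$. Put
$$\Delta(x)=\sum_{z\in[-N,0]\cap\Z}\frac{\rho(z)}{(\rho(x)+|z-x|)^2},\qquad\bar\rho=\max_{|u|\le6N}\rho(u),\qquad\Gamma=\sup_{r\ge N}|m_0(ir)|.$$
For fixed $p\in(0,1]$, call the spreading \emph{$(p,N)$-admissible} if
\begin{itemize}
\item $\lambda_z=p\kappa\delta$ for all $z\in U\cap[-N,0]$;
\item $\bar\rho\le N$, and $\varphi^0=b$ on $[2N,\infty)$;
\item either $\Delta\le A$, or $\varphi_z$ is supported in $(-\infty,z]$ for all $z\in U\cap[-N,0]$.
\end{itemize}
For $t\le\tau_N$, the difference $\varphi^0-\varphi^t$ is then supported in $[-2N,N]$. So $\sigma_t=0$ on $[2N,\infty)$ and, using \eqref{eq:m1} and \eqref{eq:m2},
\begin{equation}\label{eq:far}
|m_t(ir)|\asymp|m_0(ir)|\ \text{ for }r\ge N,\qquad B_t\le C(N+|Y_t|)^\alpha\big|m_0\big(i(N+|Y_t|)\big)\big|.
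\end{equation}

\begin{lem}\label{lem:compare}
For a $(p,N)$-admissible spreading, $t\le\tau_N$, $x\in\Z$ and $r\ge\rho(x)$,
$$ce^{-C\Delta(x)}(Z_t^{x,r})^p\le\frac{|m_t(x+ir)|}{|m_0(x+ir)|}\le C(Z_t^{x,r})^p.$$
\end{lem}
\begin{proof}
The logarithm of the ratio is
$$\sum_{z\in U\setminus U_t}\int\varphi_z(u)\frac{x-u}{(x-u)^2+r^2}\,du.$$
The vertices with $|z-x|\le4r$ contribute $O(1)$, both to this sum and to $\log Z_t^{x,r}$. If $|z-x|>4r$ and $\varphi_z(u)>0$, then $|u-z|\le\rho(z)\le\frac34|z-x|$, and
$$\frac{x-u}{(x-u)^2+r^2}=\frac1{x-z}+\frac{u-z}{(x-u)(x-z)}+O\Big(\frac{r^2}{|x-z|^3}\Big).$$
The last terms add up to $O(1)$. The middle terms add up to $O(\Delta(x))$, and they are non-positive when $u\le z$.
\end{proof}

For $x\in\Z$ put $r_k=2^k\rho(x)$ and $\pi_x(y)=\rho(x)^\eps(\rho(x)+|y-x|)^{-1-\eps}$, so that $\sum_y\pi_x(y)\le C$. With $\tau=\tau_N$, define
\begin{equation}\label{eq:omega}
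\omega(x)=N^{-\kappa}\Big(\sum_{k\ge0:\ r_k\le3N}2^{-k(1-b)}\E[M_\tau^{x,r_k};T_x<\tau]+\sum_y\pi_x(y)\E[M_\tau^{x,r_0};T_y<\tau]\Big).
\end{equation}
For an admissible spreading and $|x|\le6N$, each expectation here is $O(N^\kappa)$, so $\omega(x)\le C$.

\begin{prop}\label{prop:main}
Consider a $(p,N)$-admissible spreading, and let $Y_0\in[-N,0]$.
\begin{itemize}
\item[i.] If $p<1$, there is $\eta=\eta(p)>0$ such that $\E B_\tau\le B_0+C(\bar\rho/N)^\eta N^\alpha\Gamma$.
\item[ii.] If $p=1$, there is $\eta>0$ such that
$$|\E B_\tau-B_0|\le CN^\alpha\Gamma\Big(N^{-\eps}+\Big(\frac1N\sum_{|x|\le6N}\omega(x)\Big)^\eta\Big).$$
\end{itemize}
\end{prop}
\begin{proof}
By \eqref{eq:far} and Lemmas \ref{lem:basic}(iii) and \ref{lem:point}(i), the processes $B_{t\wedge\tau}$ and $M_{t\wedge\tau}^{x,r}$ are dominated by integrable variables. So optional stopping applies to them, and $\E B_\tau-B_0=\E\sum_{t<\tau}\mathsf d_t$. Write $\nu_x=|m_0(x+i\rho(x))|$. By Lemma \ref{lem:m}, for fixed $p_0\in[1,1/b)$,
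\begin{equation}\label{eq:nu}
\sum_{|x|\le6N}\nu_x^{p_0}\le CN\Gamma^{p_0}.
\end{equation}

Consider first a plain step. In Lemma \ref{lem:step}(i), the range $|u|\ge4N$ contributes $O(N^{-\eps}\Gamma)$, by \eqref{eq:m2} and \eqref{eq:far}. Since $\E\tau\le CN^\alpha$, these terms add up to $O(N^{\alpha-\eps}\Gamma)$. By \eqref{eq:m3} and Lemma \ref{lem:compare}, the range $|u|<4N$ contributes at most
$$C\sum_{x\in U_t,\ |x|\le6N}\pi_x(Y_t)\,\nu_x\,(Z_t^{x,r_0})^p.$$
Here $x\in U_t$ forces $t<T_x$. We sum over $t$ and apply Lemma \ref{lem:point}(ii) from the time $T_y$ on. The total is at most
\begin{equation}\label{eq:err1}
C\sum_{|x|\le6N}\nu_x\sum_{y\in[-N,0]}\pi_x(y)(\rho(x)+|y-x|)^{\kappa(1-p)}\,\E\big[(M_{T_y}^{x,r_0})^p;T_y<\tau\big].
\end{equation}

Consider next the excited steps. In Lemma \ref{lem:step}(ii) we may take $r=3N$. The first term is non-positive, and it vanishes if $p=1$. By \eqref{eq:m1} and Lemmas \ref{lem:compare} and \ref{lem:point}(i), the error terms add up to at most
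\begin{equation}\label{eq:err2}
C\sum_{|x|\le6N}\nu_x\sum_{k:\ r_k\le3N}2^{-k(1-b)}r_k^{\kappa(1-p)}\,\E\big[(M_{T_x}^{x,r_k})^p;T_x<\tau\big].
\end{equation}

If $p<1$, take $0<\eta<\min(\eps,1-b,\kappa(1-p))$. The expectations in \eqref{eq:err1} and \eqref{eq:err2} are $O(N^{\kappa p})$. For $s\le8N$ we have $s^{\kappa(1-p)}\le CN^{\kappa(1-p)}(s/N)^\eta$. So both inner sums are $O(N^\kappa(\bar\rho/N)^\eta)$, and \eqref{eq:nu} gives (i).

If $p=1$, optional stopping bounds both totals by $CN^\kappa\sum_x\nu_x\omega(x)$. Then (ii) follows from H\"older's inequality, \eqref{eq:nu} and the bound $\omega\le C$.
\end{proof}

\section{Transience and positive speed}
When the drift available per vertex exceeds $\delta_c$, the walk moves to the right in much less time than its plain steps alone would need.

\begin{prop}\label{prop:dense}
Fix $d\in(0,1]$ with $d\delta>\delta_c$, and fix $\gamma\in(0,1)$ and $A_0\ge1$. There are $\eta\in(0,\kappa)$ and $C$ with the following property. If $R\ge1$ and
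$$\big|\#(U\cap[-r,0])-dr\big|\le A_0(R+r^\gamma)\quad\text{for all }r\in[0,N],$$
then $\E_x^U\vartheta_N\le CR^\eta(R+|x|)^{\alpha-\eta}$ for all $x\in[-N,0]$.
\end{prop}
\begin{proof}
Outside $[-N,0]$ we replace $U$ by the points $\lfloor j/d\rfloor$, which does not affect $\vartheta_N$. Then $U$ has an increasing enumeration $(z_j)_{j\in\Z}$ with $|z_j-j/d|\le C(R+|z_j|^\gamma)$. As $\vartheta_N$ increases with $N$, we are now free to enlarge $N$.

Put $\rho(u)=K(R+(K'+|u|)^\gamma)$. Here $K$ is large, and $K'$ is so large that $\rho$ is $\frac12$-Lipschitz. Take points $(u_i)_{i\in\Z}$ with $u_{i+1}=u_i+\rho(u_i)/10$. Let $(\chi_i)$ be the piecewise linear partition of unity with nodes $u_i$. The kernel $\Phi(u,u')=\sum_i\chi_i(u)\chi_i(u')/\int\chi_i$ integrates to $1$ in each variable. For $N'$ much larger than $N$ and $R$, set
$$\varphi_{z_j}(u)=b\,\one_{\{j/d\ge-N'\}}\int_{j/d}^{(j+1)/d}\Phi(u,u')\,du'.$$
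This is a spreading, with $\varphi^0=b$ on $[-N'/2,\infty)$ and $\varphi^0=0$ on $(-\infty,-2N']$. Hence $B_0=0$ and $\sup_{r>0}|m_0(ir)|\le C(N')^{-b}$. The cookies in $[-N,0]$ have mass $b/d=p\kappa\delta$, where $p=\delta_c/(d\delta)<1$. Since $\rho(z)\le\rho(u)+K|z-u|^\gamma$, the function $\Delta$ is bounded by a constant.

Let $s_k=2^k(K''R+2|x|)$ with $K''$ large, and assume $N=s_n$ for some $n$. On the scale $s_k$ we have $\bar\rho/s_k\le C(R/s_k)^{1-\gamma}$, which is at most $1$ for large $K''$. Apply Proposition \ref{prop:main}(i) up to time $\tau_{s_0}$, and then on each interval $[\tau_{s_{k-1}},\tau_{s_k}]$. Such an interval is trivial unless $\Lambda_{s_{k-1}}$ occurs. By \eqref{eq:far}, $\Gamma\le C(N')^{-b}$ in every application. So, for some $\eta\in(0,\kappa)$,
\begin{equation}\label{eq:stages}
(N')^b\,\E B_{\tau_N}\le C\Big(\frac R{s_0}\Big)^\eta s_0^\alpha+C\sum_{k=1}^n\Big(\frac R{s_k}\Big)^\eta s_k^\alpha\,\P(\Lambda_{s_{k-1}}),
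\end{equation}
with $C$ independent of $K''$.

For $y<-2N'$, the value $|m_t(y)|$ increases with $\varphi^t$, so $|m_{\tau_N}(y)|\ge(2N-y)^{-b}$. Hence $B_{\tau_N}\ge c(N')^{\alpha-b}$ on the event $\{Y_{\tau_N}<-4N'\}$. By Lemma \ref{lem:basic}(iii), the left side of \eqref{eq:stages} is at least $c\E\vartheta_N$. By Lemma \ref{lem:basic}(iv), the sum on the right is at most $C(K'')^{-\eta}(1+\E\vartheta_N)$. For a large fixed $K''$ we can absorb $\E\vartheta_N$ into the left side.
\end{proof}

In the rest of this section $\P=\P_0^\Z$ and $\delta>\delta_c$. Call $t$ a \emph{record time} if $Y_s<Y_t$ for all $s<t$. Call it a \emph{regeneration time} if in addition $Y_s\ge Y_t$ for all $s\ge t$. We use these times as in \cite{SZ} and \cite[Section 3]{CHN}, together with the bridge decomposition that Kesten \cite{Kesten} introduced for self-avoiding walks.

A \emph{bridge} is a path $(y_0,\dots,y_k)$ with $y_0=0$ and $0\le y_i<y_k$ for all $i<k$. Its \emph{height} is $y_k$, and its \emph{weight} is the probability that $Y$ starts with this path. Every bridge is, in a unique way, a concatenation of irreducible bridges. Weights multiply under concatenation, because different pieces take their steps from disjoint sets of vertices. Let $\mathcal D=\{Y_t\ge0\text{ for all }t\}$.

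\begin{prop}\label{prop:regen}
If $\delta>\delta_c$, then a.s. $Y_t\to\infty$ and $Y_t/J_t\to\delta$. Moreover $\P(\mathcal D)>0$, and there are a.s. infinitely many regeneration times. The pieces of path between them are i.i.d. irreducible bridges, distributed according to their weights. Their height $\ell$ satisfies $\E\ell^{p_1}<\infty$ for some $p_1\in(1,2)$.
\end{prop}
\begin{proof}
Let $\bar\tau_n$ be the exit time from $[-n,n]$. Proposition \ref{prop:dense} with $d=R=1$ gives, after a translation, $\E\bar\tau_n\le Cn^{\alpha-\eta}$. Let $\mathcal G_n$ be the event that
$$\max_{t\le\bar\tau_{2^kn}}|S_t|\le(2^kn)^{1-\eta/4}\quad\text{for all }k\ge0.$$
By Lemma \ref{lem:basic}(i), $\P(\mathcal G_n^c)\le Cn^{-\eta/2}$. Note that $Y_t-Y_s\ge S_t-S_s$ for $s\le t$. So on $\mathcal G_n$, for large $n$, the walk leaves $[-n,n]$ on the right, stays above $n/2$ afterwards, tends to infinity, and satisfies $S_t=o(Y_t)$. This proves the first assertion.

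Choose $n$ with $\P(\inf_tY_t\ge-n)>0$. The support of $q$ contains some $u>0$ and some $-u'<0$. By taking $u'$ steps equal to $u$ and then steps equal to $-u'$, the walk reaches a visited vertex while staying non-negative. A plain step can then take it more than $n$ beyond its maximum. Hence $\P(\mathcal D)>0$.

Given the past, each record time is a regeneration time with probability $\P(\mathcal D)$. Make a first attempt when the walk first exceeds $n$. After each failure, try again at the next record time. An attempt rises by more than $\sqrt n$ and then fails with probability $O(n^{-\eta/4})$. On $\mathcal G_n$, all steps before $\bar\tau_{2n}$ have size $O(n^{1-\eta/4})$. Considering the first $(\log n)^2$ attempts, we obtain
\begin{equation}\label{eq:gap}
\P\big(\text{there is no regeneration at a level in }(n,2n]\big)\le Cn^{-c}.
\end{equation}
In particular there are infinitely many regeneration times. After the first one, the walk has law $\P(\cdot\mid\mathcal D)$. Under this law, the probability that the first $k$ pieces are given irreducible bridges is the product of their weights. This identifies the law of the pieces.

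Finally, put $e(n)=\E[\ell\wedge n]$. Given $\mathcal D$, the mean number of regeneration levels in $[0,n]$ is at least $n/e(n)$, by Wald's identity. So \eqref{eq:gap} implies $n\P(\ell>2n)\le Cn^{-c}e(n)$. Thus $e(4n)\le(1+Cn^{-c})e(2n)$. It follows that $e$ is bounded, and then that $\P(\ell>2n)\le Cn^{-1-c}$.
\end{proof}

By the strong law of large numbers, the speed exists for $\delta>\delta_c$. It equals $\E\ell$ divided by the mean duration of a piece, which may be infinite.

The walk leaves a drift of $\delta-1$ per vertex behind it. Such leftover environments were already studied in \cite{Z}. When $\delta-1>\delta_c$, Proposition \ref{prop:dense} applies to them as well.

\begin{prop}\label{prop:speed}
If $\delta>\delta_c+1$, then $v>0$.
\end{prop}
\begin{proof}
Take i.i.d. irreducible bridges with heights $\ell_1,\ell_2,\dots$, and put $H_k=\ell_1+\dots+\ell_k$. Translate the $k$-th bridge so that it runs from $-H_k$ to $-H_{k-1}$. Let $V$ be the set of vertices from which none of them takes a step. The number $n_k=\#(V\cap[-H_k,-H_{k-1}))$ equals $\ell_k$ minus the number of excited steps in the $k$-th bridge. Since $Y_t/J_t\to\delta$, we have $\E n_k=d\,\E\ell$ with $d=1-1/\delta$. Note that $d\delta>\delta_c$.

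Put $w(N)=1+\E_0^V\vartheta_N$, which is a function of $V$. We shall prove that
\begin{equation}\label{eq:w}
\E\sup_Nw(N)<\infty.
\end{equation}
This suffices. At a record time before the exit from $[0,n]$, the path is a bridge with $k\le n$ irreducible pieces. For each $k$, the weights of these bridges are the law of $k$ independent pieces. After such a record time, the mean number of plain steps until the walk sets a new record or becomes negative is at most $\sup_Nw(N)$. Summing over $k$, we see that the exit time from $[0,n]$ has mean $O(n)$. On $\mathcal D$, this time divided by $n$ tends to $1/v$. So $v>0$ by Fatou's lemma.

Let $1\le R\le N$. Apply the Markov property at time $\tau_R$. By Lemma \ref{lem:basic}(iii) and (iv), $\E_0^V[|Y_{\tau_R}|^s;\Lambda_R]\le CR^{s-\alpha}w(R)$ for fixed $s\in(0,\alpha)$. Together with Lemma \ref{lem:basic}(ii), this gives
\begin{equation}\label{eq:bad}
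w(N)\le C(N/R)^\beta w(R).
\end{equation}
Together with Proposition \ref{prop:dense}, it gives, for fixed $\gamma$ and $A_0$,
\begin{equation}\label{eq:good}
w(N)\le Cw(R)\quad\text{if }\big|\#(V\cap[-r,-R))-d(r-R)\big|\le A_0r^\gamma\text{ for all }r\in[R,N].
\end{equation}

Fix $\gamma\in(1/p_1,1)$. Let $G_0=H_1$, and let $G_{j+1}$ be the first $H_k$ that is at least $2G_j$. Call $j$ \emph{good} if
$$\big|\#(V\cap[-r,-G_j))-d(r-G_j)\big|\le G_j^\gamma\quad\text{for all }r\in[G_j,G_{j+1}],$$
and \emph{bad} otherwise. The $G_j$ grow at least geometrically, so \eqref{eq:good} applies across any run of consecutive good indices. Using \eqref{eq:bad} at the bad indices, we get
\begin{equation}\label{eq:prod}
\sup_Nw(N)\le CG_0^\beta\prod_{j\text{ bad}}C(G_{j+1}/G_j)^\beta.
\end{equation}

Condition on the bridges in $[-G_j,0]$. At most $G_j$ further bridges are needed to reach $-G_{j+1}$, so $G_{j+1}/G_j$ has conditional mean at most $1+\E\ell$. The discrepancy in the definition of a good index is at most the largest absolute partial sum of the variables $n_k-d\ell_k$ over the next $G_j$ bridges, plus the largest of their heights. By the inequalities of Doob and von Bahr--Esseen, $j$ is bad with conditional probability at most $CG_j^{1-\gamma p_1}$. Since $\beta<1$ and $G_j\ge2^j$, H\"older's inequality shows that the $j$-th factor in \eqref{eq:prod}, read as $1$ for good $j$, has conditional mean at most $1+C2^{-cj}$. This proves \eqref{eq:w}.
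\end{proof}

\section{Recurrence and zero speed}
For the converse statements we need Proposition \ref{prop:main} with $p=1$. Its error term is small only if the walk rarely passes a vertex without spending much time around it. For $\delta\ge1$ the cookies contain enough drift to make such passages conceivable, and we have to exclude them.

We consider sequences of triples $(N,U,Y_0)$ with integers $N\to\infty$ and $Y_0\in[-N,0]$, and we omit the index of the sequence. For $\theta\ge0$, call a sequence \emph{$\theta$-sparse} if, for every $\theta_1>\theta$,
$$\lim_{R\to\infty}\limsup_{N}\frac1N\#\big\{x\in[-N,0]\cap\Z:\ \delta\,\#(U\cap[x,x+R))>\theta_1R\big\}=0.$$
Every sequence is $\delta$-sparse, and removing cookies preserves sparseness. A fixed set $V$ is \emph{$\theta$-sparse} if the sequence $(N,V,0)_{N\in\N}$ is.

Define the \emph{energy} of a vertex $y$ by
$$\mathcal E(y)=\sum_{t<\tau_N}(1+|Y_t-y|)^{-\alpha}.$$
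Call $y$ \emph{$K$-fast} if $T_y<\tau_N$ and $\mathcal E(y)\le K$. Let $\mathbf H(\theta)$ be the following statement: \emph{along every $\theta$-sparse sequence, and for every $K$, the mean number of $K$-fast vertices is $o(N)$.}

\begin{prop}\label{prop:sparse}
Fix $0\le\theta<\theta'<\delta_c$ and assume $\mathbf H(\theta)$. There is $c>0$ such that, along every $\theta$-sparse sequence,
\begin{equation}\label{eq:left}
\P(\Lambda_N)\ge c\,(|Y_0|/N)^{a+\kappa\theta'}-o(1).
\end{equation}
Moreover, every $\theta$-sparse set $V$ satisfies $r^{\kappa\theta'-b}\,\E_0^V\vartheta_r\to\infty$ as $r\to\infty$.
\end{prop}
\begin{proof}
\emph{Step 1: the spreading.} We may assume $U\subset[-N,0]$. Fix $\theta<\theta_1<\theta_2<\theta'$, and $\zeta\in(0,\frac12)$ with $\theta_2(1+\zeta)^2\le\theta'(1-\zeta)$. Call a compact interval $I$ \emph{heavy} if $\delta\,\#(U\cap I)>\theta_2|I|$. Define the $\zeta$-Lipschitz function
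$$\rho(u)=\max\Big(1,\ \sup_{I\text{ heavy}}\big(|I|-\zeta\dist(u,I)\big)\Big).$$
Let $n_R(I)$ be the number of integers $x\in I\cap[-N,0]$ with $\delta\,\#(U\cap[x,x+R))>\theta_1R$. Averaging over windows of length $R$ gives
$$\delta\,\#(U\cap I)\le\delta R+\theta_1(|I|+1)+\delta n_R(I).$$
So a heavy interval that is long enough compared with $R$ has $n_R(I)\ge c|I|$, with $c$ independent of $R$. The set $\{\rho>s\}$ is covered by bounded dilates of heavy intervals longer than $s$. Vitali's covering lemma and sparseness therefore give
\begin{equation}\label{eq:tight}
\lim_{s\to\infty}\limsup_NN^{-1}\#\{x\in\Z:\rho(x)>s\}=0.
\end{equation}
In particular $\max\rho=o(N)$.

Let $\psi\le1+\zeta$ be a Lipschitz probability density supported in $[-1,0]$. For $z\in U$, put $\varphi_z(u)=\kappa\delta\rho(z)^{-1}\psi((u-z)/\rho(z))$. If $\varphi_z(u)>0$, then $\rho(z)\ge\rho(u)/(1+\zeta)$ and $z\in[u,u+\rho(u)/(1-\zeta)]$. This interval is not heavy, so $\sum_z\varphi_z\le\kappa\theta'<b$.

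Choose a positive integer $z_0=o(N)$ with $\rho=1$ on $[z_0,\infty)$. Add a cookie at each $z\ge z_0$, with $\varphi_z(u)=b(1-|u-z|)_+$. This does not affect the walk up to time $\tau=\tau_N$. The resulting spreading is $(1,N)$-admissible for large $N$, and $|m_t(ir)|\asymp r^{-b}$ for $r\ge N$ and $t\le\tau$.

\emph{Step 2: the error term.} We show that $\sum_{|x|\le6N}\omega(x)=o(N)$. Let $x$ be uniform on the integers of $[-6N,6N]$, independently of the walk. We first check that
\begin{equation}\label{eq:three}
\rho(x),\qquad\Delta(x),\qquad N^{-b}|m_0(x+i\rho(x))|^{-1}
\end{equation}
are tight. For the first variable this is \eqref{eq:tight}. The third has bounded mean, by \eqref{eq:m3} and \eqref{eq:m2} with $p=-1$. For the second we use the usual bound on the Marcinkiewicz integral \cite[Chapter I]{St}. If $F=\{y\in\Z:\rho(y)\le s\}$, then $\rho(z)\le s+\dist(z,F)$, and so
$$\sum_{y\in F}\Delta(y)\le\sum_{z\in[-N,0]}\sum_{y\in F}\frac{s+\dist(z,F)}{(1+|z-y|)^2}\le CsN.$$
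Together with \eqref{eq:tight}, this gives tightness.

Let $\mathcal A_s$ be the event that the three variables in \eqref{eq:three} are at most $s$. In view of \eqref{eq:omega}, it is enough to show that, for fixed $s$, $k$ and $j$, the variable
$$X=N^{-\kappa}M_\tau^{x,r_k}\one_{\{T_{x+j}<\tau\}}\one_{\mathcal A_s}$$
has mean tending to zero. The supermartingale in Lemma \ref{lem:point}(i) gives $\E[X^{1/2}e^{c\mathcal E(x+j)}]\le C$, because the excited steps contribute only $O(1)$ to the energy. By $\mathbf H(\theta)$, for every $K$, the probability that $X>0$ and $\mathcal E(x+j)\le K$ tends to zero. Hence $X\to0$ in probability.

On the other hand, the lower bound in Lemma \ref{lem:compare} gives
$$X\le C(1+|Y_\tau|/N)^\kappa N^b|m_\tau(x+i\rho(x))|.$$
Fix $p_0\in(1,1/b)$. By Lemma \ref{lem:m}, the average over $x$ of $(N^b|m_\tau(x+i\rho(x))|)^{p_0}$ is bounded by a deterministic constant. Since $\kappa p_0<1$, Lemma \ref{lem:basic}(iii) gives $\E X^{p_0}\le C$. So $\E X\to0$. Proposition \ref{prop:main}(ii) now yields
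\begin{equation}\label{eq:mart}
\E B_\tau=B_0+o(N^a).
\end{equation}

\emph{Step 3: boundary values.} If $Y_\tau>0$, then \eqref{eq:m1} and \eqref{eq:m2} give
$$B_\tau\le Cz_0^\alpha|m_\tau(iz_0)|\le Cz_0^a=o(N^a).$$
On $\Lambda_N$ we have $B_\tau\le C|Y_\tau|^a$, by \eqref{eq:far}. So Lemma \ref{lem:basic}(iii) gives $\E B_\tau\le CN^a\P(\Lambda_N)+o(N^a)$.

Put $n=|Y_0|$. We may assume $n\ge z_0$, as otherwise \eqref{eq:left} is trivial. On the negative half-line, $\varphi^0\le\kappa\theta'\one_{[-2N,0]}$. Hence
$$\log\big(n^b|m_0(in)|\big)=\int\big(\varphi^0(u)-b\one_{\{u>0\}}\big)\frac{u\,du}{u^2+n^2}\ge-\kappa\theta'\log\frac Nn-C.$$
Also $\sigma_0\ge c|m_0|$ on the negative half-line. By the Cauchy--Schwarz inequality and \eqref{eq:m2} with $p=-1$,
$$B_0\ge cn^\kappa\int_{-n/2}^0|m_0(y)|\,dy\ge cn^\alpha|m_0(in)|\ge cn^a(n/N)^{\kappa\theta'}.$$
Together with \eqref{eq:mart}, this proves \eqref{eq:left}.

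\emph{Step 4: iteration.} Let $V$ be $\theta$-sparse. Use \eqref{eq:left} with some $\theta''\in(\theta,\theta')$ in place of $\theta'$, and fix a large integer $K$. For all large $k$, all $U\subset V$ and all $y\in[-K^{k+1},-K^k]$,
$$\P_y^U(\Lambda_{K^{k+1}})\ge(c/2)K^{-a-\kappa\theta''}.$$
Indeed, otherwise there would be a $\theta$-sparse sequence violating \eqref{eq:left}. Also $\P_0^V(\Lambda_r)>0$ for every $r$, because both $q$ and $\mu$ allow steps to the left. We multiply these bounds using the Markov property. As $c$ does not depend on $K$, a large $K$ gives $r^{a+\kappa\theta'}\P_0^V(\Lambda_r)\to\infty$. Lemma \ref{lem:basic}(iv) completes the proof.
\end{proof}

Next we show that a walk which creates many fast vertices leaves a sparser environment behind it, and starts many excursions into that environment. Fix $K'$ and an integer $r\ge2$. The \emph{excursion} from $y$ is the time interval that starts at $T_y$ and ends just before the next exit from $[y-r,y]$. Call $y\in[-N+r,0]$ a \emph{seed} if
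\begin{itemize}
\item $T_y<\tau_N$ and $\sum_{t<T_y}(1+|Y_t-y|)^{-\alpha}\le K'$;
\item $T_y$ does not belong to the excursion from any other vertex.
\end{itemize}
This event belongs to $\F_{T_y}$, and the excursions from different seeds are disjoint. Their total length $\Sigma_r$ satisfies
\begin{equation}\label{eq:Sigma}
\Sigma_r\le\tau_N\qquad\text{and}\qquad\E\Sigma_r\le CNr^\kappa\log r.
\end{equation}
To see the second bound, split $[-N,0]$ into $O(N/r)$ intervals of length at most $r$. In each of them, let $y$ be the seed that is reached last. The excursions from its other seeds take place before $T_y$ and within distance $2r$ of $y$. So their total length is at most $K'(1+2r)^\alpha$. By Lemma \ref{lem:basic}(ii), the longest excursion from a vertex of the interval has mean $O(r^\alpha\log r)$.

\begin{prop}\label{prop:limit}
Suppose that, along a $\theta$-sparse sequence and for some $K$, the mean number of $K$-fast vertices is not $o(N)$. Then $\theta\ge1$. Moreover, there are a subsequence, constants $K',c>0$ and a random set $V$, a.s. $(\theta-1)$-sparse, such that
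$$\liminf_NN^{-1}\E\Sigma_r\ge c\,\E\big[\E_0^V\vartheta_r\big]\qquad\text{for all }r\ge2.$$
\end{prop}
\begin{proof}
\emph{Step 1: a stationary limit.} Pass to a subsequence along which the mean number of $K$-fast vertices is at least $cN$. In this proof $n$ ranges over the powers of $2$. Let $O_n(y)$ be the maximum minus the minimum of the martingale
$$\sum_{s<t\wedge\tau_N}\one_{\{|Y_s-y|\le n\}}(S_{s+1}-S_s).$$
Apply Lemma \ref{lem:basic}(i), stopping when the energy accumulated at $y$ exceeds a given $K_1$. As $\sum_nn^{-\alpha}\one_{\{|z|\le n\}}\le C(1+|z|)^{-\alpha}$, we get, for every $\zeta>0$,
\begin{equation}\label{eq:osc}
\sum_n\P\big(O_n(y)>\zeta n,\ \mathcal E(y)<K_1\big)\le C\zeta^{-\alpha}(K_1+1).
\end{equation}

Let $u$ be uniform on the integers of $[-N,0]$, independently of the walk. For $x,y\in\Z$ and all $n$, record the variables
$$\one_{\{u+x\in U\}},\quad\one_{\{T_{u+x}<\tau_N\}},\quad\mathcal E(u+x),\quad O_n(u+x),\quad T_{u+y}\wedge\tau_N-T_{u+x}\wedge\tau_N,$$
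and also $\dist(u,\{-N,0\})$. We allow infinite values, so this array lies in a compact metrizable space. Along a subsequence it converges in law, and we couple the finite systems so that it converges a.s. The limit is stationary under shifts of $\Z$, and the last variable tends to infinity. In the limit we keep the notation $U$, $\mathcal E(x)$, $O_n(x)$ and the word \emph{visited}, and we write $D(x,y)$ for the time differences. By sparseness and the ergodic theorem, $\delta$ times the density of $U$ is a.s. at most $\theta$.

Let $\Omega$ be the event that $\mathcal E(0)<\infty$ and some vertex is visited. It has positive probability. It is shift invariant, since $\mathcal E(y)\le(1+|x-y|)^\alpha\mathcal E(x)$. The bound \eqref{eq:osc} passes to the limit. So a.s. on $\Omega$ we have $O_n(x)=o(n)$ for every $x$. From now on we work on $\Omega$.

\emph{Step 2: classes.} Put two visited vertices $x,y$ in the same \emph{class} if $D(x,y)$ is finite. We claim that every class $\mathcal C$ and every $x\in\mathcal C$ satisfy
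\begin{itemize}
\item[(a)] $\liminf_nn^{-1}\delta\,\#(\mathcal C\cap U\cap[0,n])\ge1$;
\item[(b)] only finitely many $y\in\mathcal C$ have $(y-x)D(x,y)<0$.
\end{itemize}
For the proof take $x=0$.

Fix $\zeta\in(0,1)$ and $n$ with $O_n(0)<\zeta n$. Far along the sequence the energy of $u$ is bounded, so the walk leaves $[u-n,u+n]$ within a bounded time after $T_u$. During this time, its displacement differs by at most $\zeta n$ from $\delta$ times the number of cookies it eats. So it stays above $u-\zeta n$ and leaves on the right. In the limit, $\delta\,\#(\mathcal C\cap U\cap[-\zeta n,n])\ge(1-\zeta)n$. This gives (a).

Now let $y\in\mathcal C$ satisfy $yD(0,y)<0$. Far along the sequence, the walk goes from the larger of $u$ and $u+y$ to the smaller in a fixed number of steps. Since $O_n(0)$ is finite for all large $n$, induction on the number of steps shows that this piece of path stays within a bounded distance of $u$. Along a further subsequence, its maximal distance from $u$ is a constant $n'\ge|y|$. The piece starts at or above $u$ and ends at or below $u$, so it contains a descent of size at least $n'$. Hence $O_n(0)\ge n/2$ for the power of two $n\in[n',2n')$. This is impossible for large $|y|$, which proves (b).

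\emph{Step 3: the environment seen from a seed.} By (a), the number of classes lies between $1$ and $\theta$. In particular $\theta\ge1$. Choose a class $\mathcal C$ uniformly at random. Given $\Omega$, the set $U\setminus\mathcal C$ is stationary, and $\delta$ times its density is at most $\theta-1$. This set is a.s. $(\theta-1)$-sparse. Indeed, the frequency of windows of length $R$ with too many cookies is a conditional probability given the invariant $\sigma$-field, and it tends to $0$ as $R\to\infty$ by the ergodic theorem.

Fix any vertex of $\mathcal C$. By (b), among the vertices of $\mathcal C$ at or to the right of it, there is one that is visited first. This vertex $x$ satisfies $D(x,y)>0$ for all $y\in\mathcal C$ with $y>x$. By stationarity, for some $K'$ the event
$$\Omega'=\Omega\cap\{0\in\mathcal C,\ \mathcal E(0)<K',\ D(0,y)>0\text{ for all }y\in\mathcal C\cap(0,\infty)\}$$
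has positive probability. On $\Omega'$, put $V=\{y\in U:y\le0,\ D(0,y)\ge0\}$. By (b), $V\cap\mathcal C$ is finite, so $V$ is $(\theta-1)$-sparse.

On $\Omega'$, the vertex $u$ is eventually a seed. Indeed, if $T_u$ belongs to the excursion from $u+y\ne u$, then $0<y\le r$ and $0<T_u-T_{u+y}\le K'(1+r)^\alpha$. If this happened infinitely often, some $y>0$ in $\mathcal C$ would have $D(0,y)<0$. Also, $U_{T_u}-u$ eventually agrees with $V$ on $[-r,0]$. The Markov property at $T_u$ and Fatou's lemma give
$$\liminf_NN^{-1}\E\Sigma_r\ge\E\big[\one_{\Omega'}\E_0^V\vartheta_r\big].$$
It remains to condition on $\Omega'$.
\end{proof}

\begin{prop}\label{prop:H}
$\mathbf H(\theta)$ holds for every $\theta\in[0,\delta_c)$.
\end{prop}
\begin{proof}
We use induction on $\lfloor\theta\rfloor$. For $\theta<1$ the claim is part of Proposition \ref{prop:limit}. Let $\theta\ge1$, assume $\mathbf H(\theta-1)$, and suppose that $\mathbf H(\theta)$ fails. Proposition \ref{prop:limit} and \eqref{eq:Sigma} give a random $(\theta-1)$-sparse set $V$ with
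$$\E\big[\E_0^V\vartheta_r\big]\le Cr^\kappa\log r\qquad\text{for all }r\ge2.$$
Choose $\theta'\in(\theta-1,\delta_c-1)$. Then $b-\kappa\theta'>\kappa$, so this bound contradicts Proposition \ref{prop:sparse} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Transience and the existence of the speed for $\delta>\delta_c$ follow from Proposition \ref{prop:regen}. Positivity of the speed for $\delta>\delta_c+1$ is Proposition \ref{prop:speed}. Two statements remain.

\emph{Zero speed.} Let $\delta<\delta_c+1$. We claim that
\begin{equation}\label{eq:slow}
\inf_UN^{-1}\E_{-N/2}^U\tau_N\to\infty\qquad\text{as }N\to\infty\text{ through even integers}.
\end{equation}
Otherwise $\E\tau_N=O(N)$ along some sequence with $Y_0=-N/2$. By Lemma \ref{lem:basic}(i), $S_{\tau_N}/N\to0$ in probability. So $\delta J_{\tau_N}\ge N/4$ with high probability, and the mean number of visited vertices is at least $cN$. Since $\sum_y\mathcal E(y)\le C\tau_N$, the mean number of $K$-fast vertices is at least $cN/2$ when $K$ is large.

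Apply Proposition \ref{prop:limit} with $\theta=\delta$. As $\Sigma_r\le\tau_N$, we find that $\delta\ge1$ and that $\sup_r\E[\E_0^V\vartheta_r]<\infty$ for a random $(\delta-1)$-sparse set $V$. But $\delta-1<\delta_c$, so $\E_0^V\vartheta_r\to\infty$ a.s. by Propositions \ref{prop:H} and \ref{prop:sparse}. This contradiction proves \eqref{eq:slow}.

Now cut the path into pieces, each of which ends when the walk has moved more than $N/2$ from where the piece began. Each piece contains at most $N+1$ excited steps. The durations have bounded conditional second moments and, by \eqref{eq:slow}, conditional means that are arbitrarily large multiples of $N$. The strong law for martingales gives $J_t/t\to0$, and it also gives $S_t/t\to0$. Hence $Y_t/t\to0$ a.s.

\emph{Recurrence.} Let $\delta<\delta_c$. We show that $\P_x^U(T_0<\infty)\ge c$ for all $U$ and all $x$ with $n=|x|$ large. This is enough. The walk leaves every bounded set, so L\'evy's zero--one law shows that it visits $0$ infinitely often, and by translation the same holds for every vertex.

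Use Propositions \ref{prop:H} and \ref{prop:sparse} with $\theta=\delta$, and Lemma \ref{lem:basic}(iv). They show that, from any state, the mean number of plain steps taken before the walk moves by more than $n/2$ is at least $cn^\alpha$. Fix $\zeta\in(0,\frac14)$ and $K>1$. By Assumption \ref{as:mu}, a plain step from $u$ with $n/2\le|u|\le(K+1)n$ lands in $[-\zeta n,\zeta n]$ with probability at least $c_{\zeta,K}n^{-\alpha}$. So, from any state with $n\le|Y|\le Kn$, the walk enters $[-\zeta n,\zeta n]$ with probability bounded below.

Next start the walk in $[-\zeta n,\zeta n]$, in any environment. Let $\bar\tau$ be the exit time from $[-n,n]$, and let $L_0$ be the number of plain steps from $0$ before $\bar\tau$. By Lemma \ref{lem:pot}, $|Qh(z)-h(z)|\le C(1+|z|)^{\kappa-1}$. Optional stopping therefore gives
$$\E L_0=\E h(Y_{\bar\tau})-h(Y_0)+O\big(\E J_{\bar\tau}^\kappa\big).$$
In particular $\E L_0\le Cn^\kappa$ always. If $\zeta$ is small and $\E J_{\bar\tau}\le\zeta n$, then $\E L_0\ge cn^\kappa$, and the Markov property at $T_0$ gives $\P(T_0<\bar\tau)\ge c$. If instead $\E J_{\bar\tau}>\zeta n$, then $\P(J_{\bar\tau}\ge\zeta n/2)\ge\zeta/5$. By Lemma \ref{lem:basic}(iii), we can fix $K$ with $\P(|Y_{\bar\tau}|>Kn)\le\zeta/10$.

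Thus, from any state with $n\le|Y|\le Kn$, one of two things happens with probability bounded below. Either the walk hits $0$, or it eats at least $\zeta n/2$ cookies in $[-n,n]$ and returns to such a state. The second alternative can occur at most $5/\zeta$ times. Hence the walk hits $0$ with probability bounded below.
\end{proof}

\section*{Appendix}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}
Let $F_0(z)=c_+z^{-\alpha}$ for $z>0$ and $F_0(z)=-c_-|z|^{-\alpha}$ for $z<0$. Put
$$\mathcal Lf(x)=\int_\R\big(f'(x+z)-f'(x)\big)F_0(z)\,dz,\qquad h_0(x)=\sin(\pi b)x_+^\kappa+\sin(\pi a)x_-^\kappa.$$

\begin{lem}\label{lem:gen}
Fix $s\in(0,1)$ and let $f(x)=x_\pm^s$. For real $x\ne0$,
$$Pf(x)-f(x)=\mathcal Lf(x)+O(|x|^{s-\alpha-\eps}),$$
and $\mathcal Lf$ is positively homogeneous of degree $s-\alpha$. Moreover $\mathcal L(x_\pm^\kappa)=\mp c_\pm/x$. Consequently $Ph_0(x)-h_0(x)=O((1+|x|)^{-1-\eps})$.
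\end{lem}
\begin{proof}
Let $F(z)=\mu((z,\infty))$ for $z>0$ and $F(z)=-\mu((-\infty,z))$ for $z<0$. Since $\mu$ is centred, $Pf-f$ is given by the same integral as $\mathcal Lf$, with $F$ in place of $F_0$. We have $|F-F_0|\le C|z|^{-\alpha-\eps}$ on all of $\R\setminus\{0\}$, and $\alpha+\eps<2$. The first assertion follows by scaling.

The value of $\mathcal L(x_+^\kappa)$ at $-1$ is $\kappa c_+\int_1^\infty(z-1)^{\kappa-1}z^{-\alpha}dz=c_+$. For its value at $1$, note that $-((1\pm z)_+^\kappa-1)z^{-\kappa}$ is a primitive of $\kappa((1\pm z)_+^{\kappa-1}-1)z^{-\alpha}$ on $z>0$. So the positive jumps contribute $-c_+$ and the negative jumps contribute $0$. The formula for $x_-^\kappa$ follows by reflection. Finally, $\mathcal Lh_0=0$ away from $0$ by \eqref{eq:ab}, and $Ph_0-h_0$ is bounded.
\end{proof}

The function $h$ below is the potential kernel of \cite{Sp}, up to reflection. Its leading asymptotics are well known; see for instance \cite{U}. We include a proof because we need its increments with an error term.

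\begin{lem}\label{lem:pot}
There is $h:\Z\to\R$ with $h(0)=0$ and $Ph-h=\one_{\{0\}}$ such that, for some $c_0,\eps'>0$ and all $x\ne0$,
$$h(x+1)-h(x)=c_0h_0'(x)+O(|x|^{\kappa-1-\eps'}),\qquad h(x)=c_0h_0(x)+O(|x|^{\kappa-\eps'}).$$
\end{lem}
\begin{proof}
Let $\hat\mu(t)=\sum_z\mu(z)e^{izt}$. With $F$ as above,
$$1-\hat\mu(t)=-it\int(e^{itz}-1)F(z)\,dz=\Psi(t)+O(|t|^{\alpha+\eps}),$$
where $\Psi(t)=\Gamma(1-\alpha)(c_+(-it)^\alpha+c_-(it)^\alpha)$ and $\Gamma(\cdot)$ is Euler's function. By \eqref{eq:ab}, $\Psi(t)=ct^\alpha e^{i\pi(b-a)/2}$ for $t>0$, with $c>0$.

Both $\hat\mu'$ and $\Psi'$ are H\"older continuous of order $\kappa$. Comparing with a difference quotient of step $|t|^{1+\eps/\alpha}$, we see that the remainder $1-\hat\mu-\Psi$ has derivative $O(|t|^{\kappa+\eps'})$, where $\eps'=\eps\kappa/\alpha$.

Since the support of $\mu$ generates $\Z$, we have $|1-\hat\mu(t)|\ge c|t|^\alpha$ on $[-\pi,\pi]$. So
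$$h(x)=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-e^{ixt}}{1-\hat\mu(t)}\,dt$$
is well defined and real, and $Ph-h=\one_{\{0\}}$. We have $h(x+1)-h(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{ixt}g(t)\,dt$, where $g(t)=(1-e^{it})/(1-\hat\mu(t))$.

Put $g_0(t)=-it/\Psi(t)$. Then $g-g_0=O(|t|^{\eps'-\kappa})$, and its derivative is $O(|t|^{\eps'-\kappa-1})$. Split the integral at $|t|=1/|x|$ and integrate by parts. This shows that $g-g_0$ contributes $O(|x|^{\kappa-1-\eps'})$. Extending the integral of $e^{ixt}g_0(t)$ to all of $\R$ costs $O(1/|x|)$. The extended integral is a positive multiple of
$$|x|^{\kappa-1}\cos\Big(\frac\pi2\big((1-\kappa)\operatorname{sgn}x-1-b+a\big)\Big).$$
The cosine equals $\sin\pi b$ for $x>0$ and $-\sin\pi a$ for $x<0$. This proves the first estimate, and the second follows by summation.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} N. Aronszajn and W. F. Donoghue, On exponential representations of analytic functions in the upper half-plane with positive imaginary part, \emph{J. Analyse Math.} 5 (1956/57), 321--388.
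\bibitem{BS} A.-L. Basdevant and A. Singh, On the speed of a cookie random walk, \emph{Probab. Theory Related Fields} 141 (2008), 625--645.
\bibitem{BW} I. Benjamini and D. B. Wilson, Excited random walk, \emph{Electron. Commun. Probab.} 8 (2003), 86--92.
\bibitem{CHN} A. Collevecchio, K. Hamza and T.-M. Nguyen, Long range one-cookie random walk with positive speed, \emph{Stochastic Process. Appl.} (2021); arXiv:2011.00493.
\bibitem{DP} B. Davis and J. Peterson, Excited random walks with non-nearest neighbor steps, \emph{J. Theoret. Probab.} 30 (2017); arXiv:1504.05124.
\bibitem{DK} D. Dolgopyat and E. Kosygina, Scaling limits of recurrent excited random walks on integers, \emph{Electron. Commun. Probab.} 17 (2012).
\bibitem{Kerov} S. Kerov, Interlacing measures, \emph{Amer. Math. Soc. Transl. Ser. 2} 181 (1998), 35--83.
\bibitem{Kesten} H. Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} 4 (1963), 960--969.
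\bibitem{KM} E. Kosygina and T. Mountford, Limit laws of transient excited random walks on integers, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 575--600.
\bibitem{KZ08} E. Kosygina and M. P. W. Zerner, Positively and negatively excited random walks on integers, with branching processes, \emph{Electron. J. Probab.} 13 (2008), 1952--1979.
\bibitem{KZ13} E. Kosygina and M. P. W. Zerner, Excited random walks: results, methods, open problems, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 105--157.
\bibitem{N} T.-M. Nguyen, Speed of excited random walks with long backward steps, \emph{J. Stat. Phys.} (2022); arXiv:2103.10610.
\bibitem{Sp} F. Spitzer, \emph{Principles of Random Walk}, Van Nostrand, 1964.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{SZ} A.-S. Sznitman and M. Zerner, A law of large numbers for random walks in random environment, \emph{Ann. Probab.} 27 (1999), 1851--1869.
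\bibitem{U} K. Uchiyama, Asymptotically stable random walks of index $1<\alpha<2$ killed on a finite set, \emph{Stochastic Process. Appl.} (2019); arXiv:1901.05568.
\bibitem{Z} M. P. W. Zerner, Multi-excited random walks on integers, \emph{Probab. Theory Related Fields} 133 (2005), 98--122.
\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}

\end{document}
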